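\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\def\O{{\mathcal O}}
\def\sl{{\mathfrak{sl}}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\mld}{mld}

\begin{document}

\title{Coherent sheaves and flops over hypersurface singularities}
\author{Claude}
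\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small resolutions $X \rightarrow Y$ of varieties with hypersurface singularities, with no bound on the dimension of $X$ or of the fibres. Suppose that, away from a locus of codimension two in $X \times_Y X$, the non-trivial fibres are lines for some relatively ample line bundle. The main result is that $X$ is then locally the projectivized kernel of a square matrix. It follows that the flop of $X$ is smooth and derived equivalent to $X$, as the Bondal--Orlov conjecture predicts. The proof rests on a purity theorem for the Cohen--Macaulay property, which we obtain from inversion of adjunction and the syzygy theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Flops and derived categories}
A flop is a diagram $X \rightarrow Y \leftarrow X^+$ of small crepant contractions in which a relatively ample line bundle on $X$ becomes relatively anti-ample on $X^+$. Bondal--Orlov \cite{BO} and Kawamata \cite{Kaw} conjectured that if $X$ and $X^+$ are smooth then their derived categories of coherent sheaves are equivalent.

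When the fibres are large, most known cases begin with a model for the flop. For example, Cautis, Kamnitzer and Licata \cite{ckl1, ckl2} treat the stratified Mukai flop by realizing its two sides as opposite weight spaces of a categorical $\sl_2$ action on cotangent bundles of Grassmannians. To apply a result of this kind to a flop which is given abstractly, one has to recognize the model. This is hardest along the deep strata, where nothing is known in advance about the fibres.

\subsection{Recognizing a flop in codimension one}
In this paper we show that, when $Y$ has hypersurface singularities, the deep strata need not be examined. Let $\pi: X \rightarrow Y$ be a small resolution of dimension $n$ and let $L$ be a $\pi$-ample line bundle. We call $(X,L)$ \emph{ordinary in codimension one} if every non-trivial fibre is a line, except over a closed subset whose preimage in $X \times_Y X$ has dimension at most $n-2$ (section \ref{se:defs}).

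The main theorem (Theorem \ref{th:main}) says that this hypothesis determines the local structure everywhere. Locally $Y$ is the zero locus of the determinant of a square matrix $\varphi$, and $X$ parametrizes lines in the kernel of $\varphi$. In particular every fibre is a projective space. The flop $X^+$ is smooth, and $X \times_Y X^+$ induces an equivalence of derived categories.

The proof has two steps. In section \ref{se:matrix} we produce the matrix under the assumption that $\pi_* L$ is Cohen--Macaulay. In section \ref{se:purity} we show that, if $\pi_* L$ fails to be Cohen--Macaulay, then it already fails in codimension one on $X \times_Y X$. Both steps use the same inequality: the multiplicity of $Y$ at a point exceeds the dimension of the fibre by at most one.

\subsection{Relation to earlier work}
The conjecture was proved for threefolds by Bridgeland \cite{Br} and for fibres of dimension one by Van den Bergh \cite{VdB}. Toda--Uehara \cite{TU} constructed tilting generators for two-dimensional fibres under additional hypotheses. Kaledin \cite{Kal} treated symplectic resolutions locally on the base. Rampazzo--Zhang \cite{RZ} recently classified the flops resolved by one smooth blowup on each side, and proved the conjecture for them in dimension at most fifteen.

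The base of a smooth threefold flop always has hypersurface singularities, and in that dimension the local models are known by the work of Reid \cite{Re} and Katz--Morrison \cite{KM}. Theorem \ref{th:main} extends the length one case of their description to all dimensions. The idea of describing a flop by a matrix factorization is due to Curto--Morrison \cite{CM}. The passage from Cohen--Macaulay modules to matrices goes back to Eisenbud \cite{Ei} (see also \cite{Be}). Donovan \cite{Do} used hypersurface singularities in a different way, to construct an autoequivalence of a crepant resolution.

Once the matrix has been found, the derived equivalence is not new. For the generic matrix see Buchweitz--Leuschke--Van den Bergh \cite{BLV} and Donovan--Segal \cite{DS}, and for matrices with degeneracy of the expected size see Jiang--Leung \cite{JL}. We include a short proof in section \ref{se:example}, using the tilting bundle of \cite{BLV}. Our contribution is that the matrix exists and that its degeneracy loci are automatically small enough.

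\subsection{What is not proved}
These results fall well short of the general conjecture. They do not cover every flop over a hypersurface either. Fibres of higher length are excluded, as are certain flops with very large fibres (Remark \ref{re:palatini}).

\section{Main definitions and results}\label{se:defs}

We work over $\C$. We write $D(X)$ for the bounded derived category of coherent sheaves on $X$, and $\p(\mathcal F) = \Proj \Sym \mathcal F$ for a coherent sheaf $\mathcal F$. Points are closed points and fibres carry their scheme structure.

\subsection{Small resolutions of hypersurface singularities}
Throughout the paper we fix the following data.
\begin{enumerate}
\item A normal variety $Y$ of dimension $n \ge 2$ whose Zariski tangent spaces have dimension at most $n+1$. Thus $Y$ is Zariski locally a divisor in a smooth variety, and in particular it is Gorenstein.
\item A {\bf small resolution} $\pi: X \rightarrow Y$. This means that $X$ is smooth, $\pi$ is projective and birational, and the exceptional locus has codimension at least two. It follows that $\omega_X \cong \pi^* \omega_Y$.
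\item A $\pi$-ample line bundle $L$ on $X$.
\end{enumerate}

Let $j: U \hookrightarrow Y$ be the largest open subset over which $\pi$ is an isomorphism. We put $\sI := \pi_* L = j_*(L|_U)$, a reflexive sheaf of rank one. For $y \in Y$ we denote by $d(y)$ the dimension of $\pi^{-1}(y)$ and by $e(y)$ the multiplicity of $Y$ at $y$.

The {\bf flop} of $(X,L)$ is
$$X^+ := \Proj \bigoplus_{m \ge 0} j_*(L^{-m}|_U).$$
In the cases we consider, the finite generation of this algebra will come out of the proof.

\begin{Remark}\label{re:unique}
Suppose $X_1$ is a normal variety, projective over $Y$, which is isomorphic to $Y$ over $U$ and in which the complement of $U$ has codimension at least two. If $L_1$ is a relatively ample line bundle on $X_1$ then $X_1 = \Proj \bigoplus_m j_*(L_1^m|_U)$. So $X_1 \cong X$ if $L_1|_U \cong L|_U$, and $X_1 \cong X^+$ if $L_1|_U \cong L^{-1}|_U$.
\end{Remark}

\subsection{Two conditions}
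We say that $(X,L)$ is {\bf ordinary in codimension one} if there is a closed subset $\Sigma \subset Y$ with the following properties.
\begin{enumerate}
\item The preimage of $\Sigma$ in $X \times_Y X$ has dimension at most $n-2$.
\item Every positive dimensional fibre over $Y \setminus \Sigma$ is a $\p^1$ on which $L$ has degree one.
\end{enumerate}
Only the dimensions of the fibres over $\Sigma$ enter into this condition.

We say that $(X,L)$ is {\bf determinantal} if, Zariski locally on $Y$, there are a smooth affine variety $A$ of dimension $n+1$ and an $N \times N$ matrix $\varphi$ of functions on $A$ such that, as schemes,
$$Y = \{\det \varphi = 0\} \subset A \quad \text{and} \quad X = \{(a,[v]) : \varphi(a) v = 0\} \subset A \times \p^{N-1},$$
with $L = \O(1)$.

\subsection{The main result}

\begin{Theorem}\label{th:main}
Suppose that $(X,L)$ is ordinary in codimension one or, more generally, that $\pi_* L$ is Cohen--Macaulay. Then the following hold.
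\begin{enumerate}
\item $(X,L)$ is determinantal, and the fibre over any $y \in Y$ is $\p^{e(y)-1}$.
\item The flop $X^+$ is a small resolution of $Y$. In particular it is smooth.
\item $Z := X \times_Y X^+$ is a local complete intersection of dimension $n$.
\item The Fourier--Mukai kernel $\O_Z$ induces an equivalence $D(X) \xrightarrow{\sim} D(X^+)$.
\end{enumerate}
\end{Theorem}

That the first hypothesis implies the second is a consequence of the following purity theorem, which holds for every $(X,L)$.

\begin{Theorem}\label{th:purity}
Let $S$ be an irreducible component of the locus where $\pi_* L$ is not Cohen--Macaulay. Let $c$ be the codimension of $S$ in $Y$ and $d$ the dimension of the general fibre over $S$. Then $c \le 2d+1$. Consequently the preimage of $S$ in $X \times_Y X$ has dimension at least $n-1$.
\end{Theorem}

\section{The main example}\label{se:example}

We first work out the geometry attached to a square matrix. This will give parts (ii)--(iv) of Theorem \ref{th:main} once part (i) is known.

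\subsection{Spaces and kernels}
Let $A$ be a smooth affine variety of dimension $n+1$ and $\varphi$ an $N \times N$ matrix of functions on $A$ such that $Y = \{\det \varphi = 0\}$ is a normal variety. Consider the schemes
$$X_\varphi := \{(a,[v]) : \varphi(a) v = 0\} \quad \text{and} \quad X_\varphi^+ := \{(a,[w]) : w \varphi(a) = 0\}$$
inside $A \times \p^{N-1}$, where $v$ is a column vector and $w$ is a row vector. In other words
$$X_\varphi = \p(\coker \varphi^t) \quad \text{and} \quad X_\varphi^+ = \p(\coker \varphi).$$
If $\varphi(a)$ has corank $k$ then both fibres over $a$ are $\p^{k-1}$. Both maps to $Y$ are isomorphisms precisely over the locus $U$ where $k=1$.

In this section we assume that $X_\varphi \rightarrow Y$ is a small resolution.

\begin{Remark}
The basic case is that of the generic matrix, where $A = \End(\C^N)$. The locus of corank $k$ has codimension $k^2-1$ in $Y$, so its preimage in $X_\varphi \times_Y X_\varphi$ has dimension $n - (k-1)^2$. Taking $\Sigma$ to be the locus $k \ge 3$ shows that this example is ordinary in codimension one. So that condition allows fibres of any dimension.
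\end{Remark}

\begin{Lemma}\label{lem:smooth}
$X_\varphi^+ \rightarrow Y$ is a small resolution, and it is the flop of $(X_\varphi, \O(1))$.
\end{Lemma}
\begin{proof}
The two schemes have fibres of the same dimension over each point. Hence the complement of $U$ in $X_\varphi^+$ has dimension at most $n-2$. On the other hand $X_\varphi^+$ is cut out by $N$ equations in a smooth variety of dimension $n+N$, so all its components have dimension at least $n$. Therefore it is irreducible of dimension $n$.

The differential of the equations of $X_\varphi$ at $(a,[v])$ is
$$T_a A \oplus \C^N / \C v \rightarrow \C^N, \qquad (\xi, u) \mapsto (\partial_\xi \varphi) v + \varphi(a) u.$$
So $X_\varphi$ has a singular point if and only if there exist $a$ and non-zero $v,w$ with
$$\varphi(a) v = 0, \qquad w \varphi(a) = 0, \qquad w (\partial_\xi \varphi) v = 0 \ \text{ for all } \xi \in T_a A.$$
The same computation gives the same condition for $X_\varphi^+$. Hence $X_\varphi^+$ is smooth.

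Finally, $\varphi^t$ is injective as a map of sheaves on $A$. Dualizing it gives
$$\coker \varphi \cong \sExt^1_A(\coker \varphi^t, \O_A) \cong \mathcal{H}om_Y(\coker \varphi^t, \O_Y).$$
So the two line bundles $\O(1)$ are inverse to each other on $U$, and Remark \ref{re:unique} applies.
\end{proof}

On $X_\varphi^+$ we have the tautological bundle $\sH := \ker(w: \O^N \rightarrow \O(1))$ of rank $N-1$. The equations of $X_\varphi^+$ say that $\varphi$ maps $\O^N$ into $\sH$. Therefore
$$Z := X_\varphi \times_Y X_\varphi^+ = X_\varphi \times_A X_\varphi^+$$
is the zero scheme of the section $\varphi v$ of $\sH \boxtimes \O(1)$ on $X_\varphi^+ \times \p^{N-1}$.

\begin{Lemma}\label{lem:lci}
$Z$ has dimension $n$. Hence it is a local complete intersection, and $\O_Z$ has a Koszul resolution with terms $\Lambda^m \sH^\vee \boxtimes \O(-m)$ for $0 \le m \le N-1$.
\end{Lemma}
\begin{proof}
Stratify $Y$ by smooth subvarieties $S$ on which $\varphi$ has constant corank $k$. For $a \in S$ consider the bilinear map
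$$\ker \varphi(a) \times \ker \varphi(a)^t \rightarrow T_a^* A, \qquad (v,w) \mapsto w (d\varphi) v.$$
It takes values in the conormal space of $S$, because $v$ extends to a local section of $\ker \varphi$ along $S$. By the proof of Lemma \ref{lem:smooth} it is non-zero whenever $v$ and $w$ are non-zero. Any $2k-2$ divisors of bidegree $(1,1)$ in $\p^{k-1} \times \p^{k-1}$ have a common point, so $S$ has codimension at least $2k-1$ in $A$.

The preimage of $S$ in $Z$ therefore has dimension at most
$$(n+1) - (2k-1) + 2(k-1) = n.$$
Since $X_\varphi^+ \times \p^{N-1}$ is smooth of dimension $n+N-1$, the section $\varphi v$ is regular.
\end{proof}

\subsection{The equivalence}
Let $p: Z \rightarrow X_\varphi$ and $q: Z \rightarrow X_\varphi^+$ be the projections and put $\Phi := Rq_* Lp^*$.

\begin{Proposition}\label{prop:equiv}
$\Phi: D(X_\varphi) \rightarrow D(X_\varphi^+)$ is an equivalence.
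\end{Proposition}
\begin{proof}
Let $G := \bigoplus_{i=0}^{N-1} \Omega^i(i)$ on $\p^{N-1}$. Denote by $\sG$ the pullback of $G$ to $X_\varphi$, and by $\sG^+$ the pullback of $G^\vee$ to $X_\varphi^+$. Since $\sH$ is the pullback of $\Omega^1(1)$ we have $\sG^+ = \bigoplus_i \Lambda^i \sH^\vee$.

By Beilinson's theorem $G$ and $G^\vee$ each generate $D(\p^{N-1})$. The maps from $X_\varphi$ and $X_\varphi^+$ to $\p^{N-1}$ are affine and both varieties are smooth. So $\sG$ and $\sG^+$ generate $D(X_\varphi)$ and $D(X_\varphi^+)$ under cones, shifts and direct summands.

Next we check that these bundles have no higher self-extensions. In the sense of Castelnuovo--Mumford, $\Omega^i(i)$ is $1$-regular and its dual $\Omega^{N-1-i}(N-i)$ is $0$-regular. Regularity of vector bundles is subadditive under tensor product \cite[Proposition 1.8.9]{La}, so $G^\vee \otimes G$ is $1$-regular. In particular
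$$H^{s+m}(\p^{N-1}, G^\vee \otimes G(-m)) = 0 \quad \text{for } s > 0, \ m \ge 0.$$
The structure sheaves of $X_\varphi$ and $X_\varphi^+$ have Koszul resolutions on $A \times \p^{N-1}$ whose $m$th terms are sums of copies of $\O(-m)$. It follows that
$$\Ext^s(\sG,\sG) = 0 = \Ext^s(\sG^+,\sG^+) \quad \text{for } s > 0.$$

Now we compute $\Phi(\sG)$. For $0 \le i,m \le N-1$, Bott's formula says that $H^s(\p^{N-1}, \Omega^i(i-m))$ is one dimensional if $s=i=m$ and is zero otherwise. Tensoring the resolution of Lemma \ref{lem:lci} with $\Omega^i(i)$ and pushing forward to $X_\varphi^+$ gives $\Phi(\Omega^i(i)) \cong \Lambda^i \sH^\vee$. Hence $\Phi(\sG) \cong \sG^+$.

It remains to see that $\Phi: \End(\sG) \rightarrow \End(\sG^+)$ is bijective. The complement of $U$ has codimension at least two in both varieties, so both spaces can be computed on $U$. But $\Phi$ commutes with restriction to $U$, where it is the identity functor.

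Thus $\Phi$ is fully faithful on a generator, and hence fully faithful. Its essential image is closed under direct summands and contains the generator $\sG^+$, so $\Phi$ is an equivalence.
\end{proof}

\section{Obtaining a matrix from a Cohen--Macaulay sheaf}\label{se:matrix}

We return to a general $(X,L)$ as in section \ref{se:defs}.

\subsection{Multiplicities and fibres}
Write $\mld(y;Y)$ for the infimum of the log discrepancies of divisors over $Y$ with centre $y$, and similarly $\mld(y;A,Y)$ for a pair $(A,Y)$. We use the following form of inversion of adjunction.

\begin{Theorem}[Ein--Musta\c{t}\u{a}--Yasuda \cite{EMY}]\label{th:EMY}
If $Y$ is a normal effective divisor in a smooth variety $A$ and $y \in Y$, then $\mld(y;A,Y) = \mld(y;Y)$.
\end{Theorem}

\begin{Lemma}\label{lem:mult}
For every $y \in Y$ we have $e(y) \le d(y) + 1$.
\end{Lemma}
\begin{proof}
Near $y$ embed $Y$ as a divisor in a smooth variety $A$. The exceptional divisor of the blowup of $A$ at $y$ has log discrepancy $n+1-e(y)$ for the pair $(A,Y)$.

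Since $\pi$ is crepant, log discrepancies over $Y$ agree with those over $X$. A divisor with centre $y$ has its centre on $X$ inside $\pi^{-1}(y)$. On a smooth variety the log discrepancy of a divisor is at least the codimension of its centre. So Theorem \ref{th:EMY} gives
$$n - d(y) \le \mld(y;Y) = \mld(y;A,Y) \le n+1-e(y). \qedhere$$
\end{proof}

\subsection{Construction of the matrix}

\begin{Proposition}\label{prop:matrix}
If $\sI$ is Cohen--Macaulay then $(X,L)$ is determinantal and $\pi^{-1}(y) \cong \p^{e(y)-1}$ for every $y$.
\end{Proposition}
\begin{proof}
The statement is local, so we assume that $Y$ is a principal divisor in a smooth affine variety $A$. The sheaf $\sI$ has depth $n$ at every point of $Y$. By the Auslander--Buchsbaum formula it has projective dimension one over $A$. After shrinking $A$ we obtain a resolution
$$0 \rightarrow \O_A^N \xrightarrow{\ \varphi^t\ } \O_A^N \rightarrow \sI \rightarrow 0.$$
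The order of vanishing of $\det \varphi$ along a prime divisor of $A$ is the length of $\sI$ at its generic point. This is one for $Y$ and zero otherwise. Hence $Y = \{\det \varphi = 0\}$ as a scheme.

We must show that $X_\varphi = \p(\sI)$ is isomorphic to $X$. The issue is that $\p(\sI)$ could have extra components, or divisors, over points where $\varphi$ has large corank.

Let $k(y)$ be the corank of $\varphi(y)$. After constant row operations, $k(y)$ rows of $\varphi$ vanish at $y$, so $k(y) \le e(y)$. By Lemma \ref{lem:mult},
\begin{equation}\label{eq:corank}
k(y) - 1 \le e(y) - 1 \le d(y).
\end{equation}
In other words, over every point the fibre of $X_\varphi$ has dimension at most that of the fibre of $X$. Over $U$ the sheaf $\sI$ is invertible and $X_\varphi \rightarrow Y$ is an isomorphism. Stratifying $Y \setminus U$ according to $k$ and $d$ we conclude that
$$\dim (X_\varphi \setminus U) \le \dim (X \setminus U) \le n-2.$$

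Since $X_\varphi$ is cut out by $N$ equations in $A \times \p^{N-1}$, all its components have dimension at least $n$. So $X_\varphi$ is irreducible of dimension $n$ and is a local complete intersection. It is smooth in codimension one, hence normal by Serre's criterion. The line bundle $\O(1)$ is relatively ample and agrees with $L$ on $U$. By Remark \ref{re:unique} we get $(X_\varphi, \O(1)) \cong (X,L)$.

In particular $\pi^{-1}(y) \cong \p^{k(y)-1}$, so both inequalities in (\ref{eq:corank}) are equalities.
\end{proof}

\section{Proof of purity}\label{se:purity}

In this section we prove Theorem \ref{th:purity} and then deduce Theorem \ref{th:main}.

\subsection{Depth and higher direct images}

\begin{Lemma}\label{lem:duality}
For all $i$ we have $\sExt^i_Y(\sI, \O_Y) \cong R^i \pi_* L^{-1}$. In particular, $\sI$ is Cohen--Macaulay at $y$ if and only if $(R^i \pi_* L^{-1})_y = 0$ for all $i > 0$.
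\end{Lemma}
\begin{proof}
The line bundle $L \otimes \omega_X^{-1}$ is $\pi$-ample, so $R\pi_* L = \sI$ by relative Kodaira vanishing. Since $\pi$ is crepant, $\pi^! \O_Y \cong \O_X$. Grothendieck duality now gives
$$R\mathcal{H}om_Y(\sI, \O_Y) \cong R\pi_* L^{-1}.$$
For the last claim recall that, by local duality, a non-zero finitely generated module $M$ over a Gorenstein local ring $R$ satisfies
\begin{equation}\label{eq:depth}
\depth M = \dim R - \max \{ i : \Ext^i_R(M,R) \ne 0 \}. \qedhere
\end{equation}
\end{proof}

\subsection{Proof of Theorem \ref{th:purity}}
We will use the syzygy theorem in the following form.

\begin{Theorem}[Evans--Griffith \cite{EG}]\label{th:EG}
Let $B$ be a regular local ring containing a field and $M$ a finitely generated $B$-module which is not free. If $\depth M_{\mathfrak p} \ge \min(k, \hgt \mathfrak p)$ for every prime $\mathfrak p \subset B$, then $M$ has rank at least $k$.
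\end{Theorem}

The idea is to push $\sI$ forward along a finite map from $Y$ to a smooth germ. Lemma \ref{lem:mult} bounds the rank of the result from above and Lemma \ref{lem:duality} bounds its depth from below.

Choose a point $y \in S$ with $d(y) = d$ which lies on no other component of the locus where $\sI$ is not Cohen--Macaulay. Let $R := \widehat{\O}_{Y,y}$ and $M := \sI_y \otimes R$. Then $R$ is a normal Gorenstein domain and $M$ is a torsion free $R$-module of rank one.

By Lemma \ref{lem:duality} we have $\Ext^i_R(M,R) = 0$ for $i > d$. For $i > 0$ this module is supported on the preimage of $S$, and hence only at primes of height at least $c$. Let $\mathfrak q \subset R$ be a prime. By (\ref{eq:depth}), the depth of $M_{\mathfrak q}$ equals $\hgt \mathfrak q$ if $\hgt \mathfrak q < c$, and it is at least $\hgt \mathfrak q - d$ in any case. Thus
\begin{equation}\label{eq:serre}
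\depth M_{\mathfrak q} \ge \min(c-d, \hgt \mathfrak q).
\end{equation}

Put $e := e(y)$. After a linear change of coordinates, the Weierstrass preparation theorem gives
$$R \cong B[z]/(z^e + b_1 z^{e-1} + \dots + b_e) \quad \text{where } B = \C[[x_1, \dots, x_n]].$$
So $R$ is free of rank $e$ over $B$, and $M$ is a $B$-module of rank $e$.

If $\mathfrak p \subset B$ is a prime then the primes $\mathfrak q$ lying over it all have the same height as $\mathfrak p$, and the depth of $M_{\mathfrak p}$ over $B_{\mathfrak p}$ is the minimum of the depths of the $M_{\mathfrak q}$. So (\ref{eq:serre}) also holds for $M$ as a $B$-module. Moreover $M$ is not free over $B$, since its depth is less than $n$. Theorem \ref{th:EG} and Lemma \ref{lem:mult} give
$$c - d \le e \le d+1.$$

This proves that $c \le 2d+1$. The preimage of $S$ in $X \times_Y X$ has dimension at least $n - c + 2d \ge n-1$. \qed

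\subsection{Proof of Theorem \ref{th:main}}
Suppose first that $(X,L)$ is ordinary in codimension one, and let $\Sigma$ be as in the definition. Over $Y \setminus \Sigma$ the fibres have dimension at most one. So there $R^i \pi_* L^{-1} = 0$ for $i \ge 2$, and the formation of $R^1 \pi_* L^{-1}$ commutes with restriction to fibres. Since $H^1(\p^1, \O(-1)) = 0$, Nakayama's lemma shows that $R^1 \pi_* L^{-1}$ also vanishes on $Y \setminus \Sigma$.

By Lemma \ref{lem:duality}, the locus where $\sI$ is not Cohen--Macaulay is contained in $\Sigma$. Its preimage in $X \times_Y X$ therefore has dimension at most $n-2$. By Theorem \ref{th:purity} this locus is empty.

So in either case $\sI$ is Cohen--Macaulay, and part (i) is Proposition \ref{prop:matrix}. Parts (ii) and (iii) are local on $Y$ and follow from Lemmas \ref{lem:smooth} and \ref{lem:lci}.

For part (iv), note that $Z$ is proper over both $X$ and $X^+$. So the functor with kernel $\O_Z$ has a right adjoint which is again a Fourier--Mukai functor. Both functors, together with the unit and counit, commute with restriction to open subsets of $Y$. By Proposition \ref{prop:equiv} the unit and counit are isomorphisms over the members of an open cover of $Y$. Hence they are isomorphisms. \qed

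\subsection{Some final remarks}

\begin{Remark}
The bound in Theorem \ref{th:purity} is attained when $d=1$. Take the Atiyah flop and $L = \O(2)$. Then $R^1 \pi_* L^{-1} \ne 0$ at the node, where $c=3$. We do not know whether it is attained for larger $d$.
\end{Remark}

\begin{Remark}\label{re:palatini}
Some bound on the fibres over $\Sigma$ is needed for part (i) of Theorem \ref{th:main}. Let $V$ be a general linear section of codimension five of $\bG(2,6)$. Let $X$ be the total space of the tautological rank two bundle on $V$, and let $L$ be the pullback of $\O_V(1) = \omega_V^{-1}$. The geometry of this example is described by Kuznetsov \cite{Ku}. The map $X \rightarrow \C^6$ is a small resolution of the cone over a quartic hypersurface, and away from the vertex its non-trivial fibres are lines. But the fibre over the vertex is supported on $V$, which is not a projective space. Here $H^3(V, L^{-1}) \ne 0$, so $\sI$ fails to be Cohen--Macaulay at the vertex, with $c=5$ and $d=3$.
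\end{Remark}

\end{document}
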